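\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\fkl}{\mathfrak{l}}
\newcommand{\fku}{\mathfrak{u}}

\begin{document}
\title[Generic components of the Emerton--Gee stack]{On the singularities of generic components of the Emerton--Gee stack}
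\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible components of the reduced Emerton--Gee stack for $\GL_n$ over an unramified $p$-adic field are smooth, for all $n$ and all generic Serre weights. We also show that the generic components are normal and Cohen--Macaulay if $n\le 4$, and that for every $n\ge5$ there are generic components which are neither unibranch nor Cohen--Macaulay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli stacks of Galois representations constructed by Emerton and Gee \cite{EG} give a geometric form to the weight part of Serre's conjecture and to the Breuil--M\'ezard conjecture. Let $K$ be a $p$-adic field with residue field $\bbF_q$. The reduced stack of $n$-dimensional mod $p$ representations of $\mathrm{Gal}(\overline K/K)$ has one irreducible component $\calC_\sigma$ for each Serre weight $\sigma$, that is, for each irreducible $\overline{\bbF}_p$-representation of $\GL_n(\bbF_q)$. One would like to know which components are smooth, and whether the others are at least normal or Cohen--Macaulay. This bears on the categorical $p$-adic Langlands program \cite{EGH}, in which $\sigma$ should give rise to a maximal Cohen--Macaulay sheaf whose support contains $\calC_\sigma$.

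For $n=2$ and $K$ unramified, the smooth and the normal components were determined (for $p>3$) by Guzman--Kansal--Kountouridis--Savoie--Wang \cite{GKKSW} and Kansal--Savoie \cite{KS}. Singularities occur there only for very non-generic weights. For $n=3$, the generic components are described by the explicit charts of \cite{LLHLM3}. For general $n$, Le--Le Hung--Levin--Morra \cite{LLHLM} showed that a generic $\calC_\sigma$ has the singularities of a component of a deformed affine Springer fiber. This has been used to compute the global functions on $\calC_\sigma$ \cite{HJKLW}. However, these components are defined as Zariski closures, and we know of no earlier answer to the questions above for any $n\geq4$.

Here we treat generic weights in all dimensions. Let $K/\bbQ_p$ be unramified of degree $f$, and label the components as in \cite{LLHLM}. A Serre weight $\sigma$ has a $p$-restricted highest weight $(\lambda^{(j)})_{j\in\bbZ/f}$ with $\lambda^{(j)}\in\bbZ^n$. Put $\eta=(n-1,\dots,1,0)$ and
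$$x^{(j)}=(\lambda^{(j)}+\eta)/p\in\bbR^n.$$
We call $\sigma$ \emph{generic} if it is $(3n-1)$-deep, meaning that the difference of any two coordinates of each $\lambda^{(j)}+\eta$ has distance at least $3n$ from $p\bbZ$. Each $x^{(j)}$ then lies in one of the $(n-1)!$ \emph{restricted alcoves}, into which the hyperplanes $x_i-x_l\in\bbZ$ cut the region $0<x_i-x_{i+1}<1$. If $p\ge 3n^2$, all these alcoves occur. We say that a point $x$ of a restricted alcove is \emph{rectangular} if the Young diagram
$$D(x)=\{(i,l)\mid x_i-x_l>1\}$$
is empty or is of the form $\{(i,l)\mid i\le a,\ l>b\}$ with $1\le a<b<n$. There are $1+\binom{n-1}{2}$ rectangular alcoves.

\begin{thm}\label{thm:smooth}
Let $\sigma$ be generic. Then $\calC_\sigma$ is smooth if and only if $x^{(j)}$ is rectangular for every $j$.
\end{thm}

\begin{thm}\label{thm:normal}
Let $\sigma$ be generic.
\begin{enumerate}
\item If $n\le4$, then $\calC_\sigma$ is normal and Cohen--Macaulay.
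\item Let $n\ge5$, and suppose that some $x^{(j)}$ lies in the restricted alcove described in \S\ref{sub:alcove}. Then $\calC_\sigma$ has a point with exactly $n-3$ branches. These are smooth, and any two meet in codimension two. In particular $\calC_\sigma$ is neither normal nor Cohen--Macaulay.
\item There is a set of at most $(23/24)^{\lfloor n/5\rfloor}(n-1)!$ restricted alcoves, depending only on $n$, such that $\calC_\sigma$ is neither unibranch nor Cohen--Macaulay unless every $x^{(j)}$ lies in one of them.
\end{enumerate}
\end{thm}

For $p\ge3n^2$, the generic components are therefore all smooth exactly when $n\le3$. They are all normal, or all Cohen--Macaulay, exactly when $n\le4$. In contrast with the case $n=2$, the singularities persist however deep the weight lies in its alcove. In cases (2) and (3) no line bundle on the bad components is Cohen--Macaulay, in keeping with the expectation recorded in \cite[\S1]{HJKLW} that the sheaf attached to $\sigma$ need not be invertible. We do not classify the normal components for $n\ge5$.

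The proofs take place on the local model of \cite{LLHLM}, which is a product of varieties $Z(x)$ of lattice chains stable under a differential operator. A restricted alcove amounts to a cyclic ordering of $1,\dots,n$. We show that each way of cutting this cyclic ordering into a permutation gives an open subset of $Z(x)$ isomorphic to the conormal variety of a finite Schubert variety. Smoothness passes to the fixed loci of subtori, so a computation for $\GL_4$ shows that a smooth $Z(x)$ must avoid two cyclic patterns. The alcoves which survive are the rectangular ones, and their components are flag bundles over Hessenberg varieties. Conormal geometry has appeared in closely related settings in \cite{BHS}, \cite{BBMY} and \cite{FLH}.

The branches in Theorem \ref{thm:normal} are found outside these charts. We attach to each flag a polynomial of degree $n-2$, and exhibit a component which is generically a line bundle over the hypersurface where two roots differ by $1$. Where the roots form an arithmetic progression, several sheets of this hypersurface cross, and they carry different lines.

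Section 2 introduces the varieties $Z(x)$, compares them with their analogues for Levi subgroups, and recalls their relation to $\calC_\sigma$. Section 3 constructs the conormal charts and classifies the smooth $Z(x)$. Section 4 studies the component with several branches, proves the two theorems, and ends with an example for $\GL_5$.

\section{Components of deformed affine Springer fibers}

\subsection{}\label{sub:setup}
Let $k$ be an algebraically closed field, $\calO=k[\![t]\!]$, $V=k(\!(t)\!)^n$ and $\Lambda=\calO^n$, with basis $e_1,\dots,e_n$. Let $G=\GL_n$, let $T$ be the diagonal torus, and let $U$ be the group of \emph{lower} unitriangular matrices, with Lie algebra $\fku$. We write $\calB$ for the variety of complete flags in $k^n$. All subvarieties carry the reduced structure.

The volume of a lattice $L\subset V$ is $\dim L/(L\cap\Lambda)-\dim\Lambda/(L\cap\Lambda)$. The affine flag variety $\Fl=\Fl_n$ parametrizes increasing chains of lattices $(L_i)_{i\in\bbZ}$ such that $L_i$ has volume $i$ and $L_{i-n}=tL_i$.

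Fix an integer $h\ge n$ and a matrix $s=\mathrm{diag}(s_1,\dots,s_n)$ over $k$. We assume that $k$ has characteristic $0$ or greater than $h$, and that
\begin{equation}\label{eq:generic}
s_i-s_j\notin\{0,\pm1,\dots,\pm h\}\qquad(i\ne j).
\end{equation}
Put
$$\nabla=t^2\frac{d}{dt}+ts,\qquad Y=\{L_\bullet\in\Fl\mid \nabla L_i\subset L_i\text{ for all }i\}.$$
If a lattice $L$ is $\nabla$-stable, then so is $tL$, and $\nabla$ induces an endomorphism of $L/tL$, which we call the \emph{residue}. A chain through $L$ lies in $Y$ if and only if the corresponding flag in $L/tL$ is stable under the residue.

Call $x\in\bbR^n$ \emph{admissible} if $x_1>\dots>x_n>x_1-h$ and no two coordinates differ by an integer. Points of restricted alcoves are admissible. For $\mu\in\bbZ^n$ let $L^\mu=\bigoplus_i t^{-\mu_i}\calO e_i$. The lattices $L^\mu$ for which the numbers $x_i-\mu_i$ lie in an interval of length less than $1$ form a chain $[x]$, which depends only on the alcove of $x$. For $i\neq j$, the matrix $t^mE_{ji}$ preserves $[x]$ if and only if $m>x_i-x_j$. Hence $U(\calO)[x]$ is an affine space, $T$-equivariantly isomorphic to the product of the root curves
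\begin{equation}\label{eq:curves}
c\mapsto(1+ct^mE_{ji})[x],\qquad i<j,\quad 0\le m<x_i-x_j.
\end{equation}
We set $Z^\circ(x)=Y\cap U(\calO)[x]$ and let $Z(x)=Z_s(x)$ be its closure in $\Fl$.

For $J\subset\{1,\dots,n\}$, the subsequence $x_J$ is admissible for the same $h$. We write $Z(x_J)\subset\Fl_{|J|}$ for the variety attached to $x_J$ and $s_J$.

\subsection{}
The next argument is of the kind used by Goresky--Kottwitz--MacPherson \cite{GKM} to pave equivalued affine Springer fibers. Its last assertion is known, see \cite[\S4]{LLHLM}.

\begin{prop}\label{prop:levi}
Let $x=(x',x'')$ be admissible, with $x'\in\bbR^{n'}$ and $x''\in\bbR^{n''}$. Then a dense open subset of $Z(x)$ is a vector bundle of rank $n'n''$ over $Z(x')\times Z(x'')$, whose restriction to $Z^\circ(x')\times Z^\circ(x'')$ is $Z^\circ(x)$. In particular $Z^\circ(x)$ is smooth and irreducible of dimension $\binom n2$.
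\end{prop}

\begin{proof}
Write $V=V'\oplus V''$ accordingly. Let $S\subset\Fl$ be the locally closed set of chains for which each $L_i\cap V''$ has the same volume as it has for $[x]$. The split chains $z=(L_i'\oplus L_i'')$ in $S$ form a copy of $\Fl_{n'}\times\Fl_{n''}$. By the Iwasawa decomposition, $(z,X)\mapsto(1+X)z$ identifies $S$ with the bundle over $\Fl_{n'}\times\Fl_{n''}$ with fibers $\Hom(V',V'')/\fkl_z$, where $\fkl_z$ is the lattice of those $X$ with $XL_i'\subset L_i''$ for all $i$. We have $(1+X)^{-1}\nabla(1+X)=\nabla+[\nabla,X]$. Thus $(1+X)z\in Y$ if and only if $z\in Y$ and $[\nabla,X]\in\fkl_z$.

Let $H=\Hom_\calO(\calO^{n'},\calO^{n''})$. Since $x$ is admissible, the inclusions
$$t^hH\subset\fkl_z\subset tH$$
hold for $z=[x]$, and hence on $Z^\circ(x')\times Z^\circ(x'')$. The lattice $\fkl_z$ varies algebraically with $z$, so they hold on $Z(x')\times Z(x'')$. For such $z$ the operator $[\nabla,-]$ preserves $\fkl_z$. It sends $t^mE_{ji}$ to $(m+s_j-s_i)t^{m+1}E_{ji}$, so by \eqref{eq:generic} it induces a surjection $H/\fkl_z\to tH/\fkl_z$.

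The kernels form a vector bundle $E$ of rank $\dim H/tH=n'n''$, which is locally closed in $\Fl$. Since $U(\calO)$ is the product of $1+H$ and its block diagonal subgroup, the restriction of $E$ to $Z^\circ(x')\times Z^\circ(x'')$ is $Z^\circ(x)$. This restriction is dense in $E$, so $E$ is open in $Z(x)$. The last assertion follows by induction on $n$.
\end{proof}

\subsection{}
The only result about Galois representations that we use is the following.

\begin{thm}[{\cite[Theorem 7.4.2, Remark 7.4.3(2)]{LLHLM}}]\label{thm:model}
Let $\sigma$ be generic, and take $k=\overline{\bbF}_p$ and $h=n$. There are matrices $s^{(j)}$ satisfying \eqref{eq:generic}, and a scheme which is a $T^f$-torsor both over $\calC_\sigma$ and over $\prod_jZ_{s^{(j)}}(x^{(j)})$.
\end{thm}

We give the dictionary with the notation of \emph{loc.\ cit.}, which is summarized in \cite[\S2]{HJKLW}. Each factor of the local model is attached to a pair $(t_\nu w,\omega)$ from a lowest alcove presentation of $\sigma$. The element $t_\nu w$ carries the base alcove to the alcove of one of the points $x=x^{(j)}$, and the differences $\omega_i-\omega_l$ have distance at least $3n$ from $p\bbZ$. If $I$ is the upper triangular Iwahori subgroup, the factor is the closure of the locus of
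$$A\in I\backslash I\,w^{-1}t^\nu w_0\,I\,t^\omega\quad\text{with}\quad t^2\tfrac{dA}{dt}A^{-1}\in\mathrm{Lie}\,I.$$
Put $A=g^{-1}w_0t^\omega$ and $s=-w_0(\omega)$. The first condition says that $g$ carries the standard chain into $w_0Iw_0[x]=U(\calO)[x]$. The second says that $g^{-1}\nabla g$ preserves the standard chain. So the factor is $Z_s(x)$.

\section{Conormal charts and smooth components}

\subsection{}\label{sub:word}
Let $x$ be admissible. Put $\mu_i=\lfloor x_i\rfloor$, and let $\pi=\pi_1\cdots\pi_n$ list the indices $i$ in decreasing order of $x_i-\mu_i$. Adding a constant to all coordinates of $x$ does not change $[x]$. It rotates the word $\pi$, and every rotation arises in this way. We call the class $c(x)=[\pi]$ modulo rotation the \emph{cyclic word} of $x$. It records the cyclic order of the $x_i$ in $\bbR/\bbZ$, and it gives a bijection between restricted alcoves and cyclic words. On a restricted alcove, $\mu_i-\mu_{i+1}$ is $1$ if $i+1$ precedes $i$ in $\pi$, and $0$ otherwise.

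Let $F^\pi\in\calB$ be the flag with $F^\pi_m=\langle e_{\pi_1},\dots,e_{\pi_m}\rangle$, and let $X^\pi=\overline{UF^\pi}$ be its Schubert variety. The conormal variety $N^\pi$ of $X^\pi$ is the closure of
$$\{(\xi,F)\in\fku\times UF^\pi\mid F\text{ is }\xi\text{-stable}\}.$$
It is irreducible of dimension $\binom n2$.

\begin{prop}\label{prop:chart}
For a chain in $Z(x)$, let $L$ denote its member with the same volume as $L^\mu$.
\begin{enumerate}
\item The locus where $L\in U(\calO)L^\mu$ is open in $Z(x)$ and isomorphic to $N^\pi$. Under this isomorphism, $(\xi,F)$ is the residue and the flag on $L/tL$, written in a suitable basis.
\item Every point of $Z(x)$ with $L\in G(\calO)L^\mu$ has an open neighborhood isomorphic to $N^{\pi'}$ for some permutation $\pi'$.
\end{enumerate}
\end{prop}

\begin{proof}
The lattice $L$ lies in the closure of $G(\calO)L^\mu$, and $U(\calO)L^\mu$ is open in this closure because $\mu$ is dominant. Its points are uniquely of the form $uL^\mu$, where $u\in U(\calO)$ and each $u_{ji}$ with $i<j$ is a polynomial of degree less than $m_{ji}:=\mu_i-\mu_j\le h$. Write $u^{-1}\nabla u=\nabla+\Xi$. Then $u\Xi=[\nabla,u]$, that is,
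$$\Xi_{ji}=t\Big(t\frac d{dt}+s_j-s_i\Big)u_{ji}-\sum_{i<l<j}u_{jl}\,\Xi_{li}.$$
In particular $t$ divides $\Xi$. Since $\nabla L^\mu\subset tL^\mu$, the lattice $uL^\mu$ is stable if and only if
\begin{equation}\label{eq:xi}
\Xi_{ji}\equiv\xi_{ji}\,t^{m_{ji}}\pmod{t^{m_{ji}+1}}
\end{equation}
for some $\xi$ in $\fku_\mu:=\langle E_{ji}\mid\mu_i>\mu_j\rangle$. In that case $\xi$ is the residue in the basis $ut^{-\mu_i}e_i$.

By \eqref{eq:generic}, the operator $t(t\frac{d}{dt}+s_j-s_i)$ maps the polynomials of degree less than $m_{ji}$ bijectively onto $t\calO/t^{m_{ji}+1}\calO$. By induction on $j-i$, each $\xi\in\fku_\mu$ comes from a unique $u$, which depends polynomially on $\xi$. Thus the part of $Y$ over $U(\calO)L^\mu$ is
$$\{(\xi,F)\in\fku_\mu\times\calB\mid F\text{ is }\xi\text{-stable}\}.$$
This is the union of the conormal bundles to the orbits on $\calB$ of the parabolic subgroup with nilradical $\fku_\mu$. Its irreducible components are therefore of the form $N^{\pi'}$. By Proposition \ref{prop:levi}, the part of $Z(x)$ which it contains is one of these components. On $Z^\circ(x)$ we have $F\in UF^\pi$, so this component is $N^\pi$. This proves (1).

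The orbit $G(\calO)L^\mu$ is covered by the translates of $U(\calO)L^\mu$ under permutation matrices. Such a translation only permutes the $s_i$, so the same description of $Y$ gives (2).
\end{proof}

\begin{remark}
Every permutation $\pi$ arises from a restricted alcove. So, up to smooth equivalence, every singularity of the conormal variety of a Schubert variety for $\GL_n$ occurs on a generic component $\calC_\sigma$ when $p\geq 3n^2$.
\end{remark}

\subsection{}
Put $E_m=\langle e_{n-m+1},\dots,e_n\rangle$. We need the following computation for $n=4$.

\begin{lem}\label{lem:four}
For $n=4$, every $N^\pi$ is normal and Cohen--Macaulay. It is singular if $\pi=1324$ or $\pi=2143$.
\end{lem}

\begin{proof}
If $X^\pi$ is smooth, so is $N^\pi$. The only singular Schubert varieties for $\GL_4$ are (see \cite{LS})
$$X^{1324}=\{F_2\cap E_2\ne0\},\qquad X^{2143}=\{F_1\subset E_3,\ E_1\subset F_3\}.$$
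Near a singular point, the inclusion $X^\pi\subset\calB$ is $Q\times\bbA^2\subset\bbA^6$ in the first case and $Q\times\bbA^1\times0\subset\bbA^6$ in the second, where $Q\subset\bbA^4$ is the cone of singular $2\times2$ matrices. Hence $N^\pi$ is locally the product of $\bbA^2$ and the conormal variety of $Q$.

Identify $\bbA^4$ with its dual by the quadratic form. The conormal variety of $Q$ then consists of the linearly dependent pairs of points of $Q$, so it is the affine cone over the Segre variety $(\bbP^1)^3\subset\bbP^7$. This is a normal toric variety, hence Cohen--Macaulay by \cite{Ho}. It has dimension $4$ and contains all eight coordinate axes, so it is singular at the vertex.
\end{proof}

\subsection{}
To pass from $\GL_4$ to $\GL_n$ we use Iversen's theorem \cite{Iv} that the fixed locus of a torus acting on a smooth variety is smooth. The interpretation of patterns by fixed loci is due to Billey--Braden \cite{BB}. See also \cite[\S4]{PZ} for the use of root curves and of Iversen's theorem to detect singular points in affine Grassmannians.

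\begin{lem}\label{lem:pattern}
If $Z(x)$ is smooth, then $Z(x_J)$ is smooth for every $J\subset\{1,\dots,n\}$.
\end{lem}

\begin{proof}
Let $T_J\subset T$ be the subtorus of elements whose entries indexed by $J$ equal $1$. It commutes with $\nabla$ and acts on $Z(x)$. The connected component of $\Fl^{T_J}$ through $[x]$ is $\Fl_{|J|}$. The root curves \eqref{eq:curves} fixed pointwise by $T_J$ are those with $i,j\in J$, so $Z^\circ(x)^{T_J}=Z^\circ(x_J)$. This set is irreducible and open in the smooth variety $Z(x)^{T_J}$. Its closure $Z(x_J)$ is therefore a connected component of that variety.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $x$ lie in a restricted alcove. The following are equivalent.
\begin{enumerate}
\item $Z(x)$ is smooth.
\item For no set $J$ of four indices is $c(x_J)$ equal to $[1324]$ or $[1432]$.
\item $x$ is rectangular.
\end{enumerate}
\end{prop}

\begin{proof}
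(1)$\Rightarrow$(2). We have $[1432]=[2143]$. If $c(x_J)$ is one of the two words, then $Z(x_J)$ is singular by Proposition \ref{prop:chart}(1) and Lemma \ref{lem:four}. Now apply Lemma \ref{lem:pattern}.

(2)$\Rightarrow$(3). Rotate $\pi$ so that it begins with $1$. By (2), the remaining letters avoid the patterns $213$ and $321$; we recall the description of such words (cf.\ \cite{SS}). If $\pi=12\cdots n$, then $D(x)$ is empty. Otherwise write $\pi=1\,2\cdots a\,C\,B$, where the word $C$ is non-empty and the word $B$ begins with $a+1$. Since $321$ is avoided, $C$ is increasing. Since $213$ is avoided, every letter of $B$ is smaller than every letter of $C$. Then $B$ is increasing, again because $321$ is avoided. Hence
$$\pi=1\cdots a\ \ (b+1)\cdots n\ \ (a+1)\cdots b$$
for some $1\le a<b<n$. By \S\ref{sub:word}, $\mu_i-\mu_l$ is $1$ for $i\le b<l$, and is $0$ for the other pairs $i<l$. So $x_i-x_l>1$ exactly when $i\le b<l$ and $i$ precedes $l$, that is, when $i\le a$ and $l>b$.

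(3)$\Rightarrow$(1). If $D(x)$ is empty, then $Z(x)=\{L_0=\Lambda\}\cong\calB$. Suppose that $D(x)=\{i\le a,\ l>b\}$. The members $L_a$ and $L_{b-n}$ of $[x]$ are the lattices $L^\nu$ with $\nu=(1^a,0^{n-a})$ and $\nu=(0^b,(-1)^{n-b})$. The lattice $L=L^\nu$ with $\nu=(1^a,0^{b-a},(-1)^{n-b})$ is also a member. They satisfy
$$t\Lambda\subset L_{b-n}=L\cap\Lambda,\qquad L_a=L+\Lambda\subset t^{-1}\Lambda,$$
and these relations persist on $U(\calO)[x]$. On $Z^\circ(x)$ we obtain $\nabla L\subset L\cap\Lambda$ and $\nabla\Lambda\subset t\Lambda$. Therefore $Z(x)$ is contained in
$$Z'=\{L_\bullet\mid L_{b-n}\subset\Lambda\subset L_a,\ \ \nabla L_a\subset L_{b-n}\}.$$

Sending a chain to the subspaces $F_i=L_i/\Lambda$ of $t^{-1}\Lambda/\Lambda=k^n$, for $a\le i\le b$, makes $Z'$ a bundle over the Hessenberg variety
$$\{F_a\subset F_{a+1}\subset\dots\subset F_b\mid sF_a\subset F_b\}.$$
The fiber is the variety of complete flags in $L_a/L_{b-n}$. The base is the zero locus of the section of $\Hom(F_a,k^n/F_b)$ defined by $s$. This section is transverse to zero at the $T$-fixed points because the $s_i$ are distinct. The locus of non-transverse zeros is closed and $T$-stable, so it is empty by Borel's fixed point theorem (cf.\ \cite{DPS}). Thus $Z'$ is smooth of pure dimension
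$$\binom n2-\binom a2-\binom{n-b}2-a(n-b)+\binom{a+n-b}2=\binom n2,$$
and $Z(x)$ is one of its connected components.
\end{proof}

\begin{remark}
The proofs in this section and of Proposition \ref{prop:levi} also apply with $\nabla$ replaced by $ts$. So Proposition \ref{prop:smooth} classifies the smooth components of the ordinary affine Springer fiber of $ts$ as well. The torus fixed points of those components were found by Boixeda Alvarez \cite{BA}.
\end{remark}

\section{Components with several branches}

\subsection{}\label{sub:alcove}
Let $n\ge4$, and let $x$ lie in the restricted alcove with cyclic word $[\pi]$, where
$$\pi=2\ \ 1\ \ 3\ \ 4\cdots(n-2)\ \ n\ \ (n-1).$$
Thus $\pi=2143$ for $n=4$, and $\pi=21354$ for $n=5$. We normalize $x$ so that its word is $\pi$ and $\mu=(1,0,\dots,0,-1)$.

The member $L_0$ of a chain in $Z(x)$ lies in $\overline{G(\calO)L^\mu}=G(\calO)L^\mu\cup\{\Lambda\}$. Let $\calM$ be the variety of $n\times n$ matrices of trace zero and rank at most one. The lattices $(1+t^{-1}X)\Lambda$ with $X\in\calM$ form an open neighborhood of $\Lambda$ in this closure, isomorphic to $\calM$. Using $1+t^{-1}X$ to trivialize $L_0/tL_0$, we regard the corresponding open subset of $Z(x)$ as a closed subvariety
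$$W\subset\calM\times\calB.$$
In what follows $v,v'$ are column vectors and $\phi,\phi'$ are row vectors.

\begin{prop}\label{prop:param}
The variety $W$ is the closure of the set $W'$ of pairs $(X,F)$ with
\begin{equation}\label{eq:param}
X=v'\phi',\qquad F_1=k\cdot(s-z)v',\qquad F_{n-1}=\ker\phi'(s-z+1),
\end{equation}
where $z\in k$, all products $v_i'\phi_i'$ are non-zero, and
\begin{equation}\label{eq:moments}
\phi'v'=\phi'sv'=\phi's^2v'=0.
\end{equation}
\end{prop}

\begin{proof}
The equations \eqref{eq:moments} say that $(v'_i\phi'_i)_i$ lies in a linear subspace of dimension $n-3$, which is contained in no coordinate hyperplane. Hence the solutions with all $v_i'\phi_i'\ne0$ form an irreducible variety of dimension $2n-3$. They are dense among all solutions, because $(v',\phi')\mapsto(v_i'\phi_i')_i$ is flat. The formulas \eqref{eq:param} are unchanged by $(v',\phi')\mapsto(cv',c^{-1}\phi')$. So $W'$ is irreducible of dimension at most
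$$(2n-4)+1+\binom{n-2}2=\binom n2.$$
It is therefore enough to show that $W$ is non-empty and that its general point lies in $\overline{W'}$.

We use the chart $N^\pi$. Here $X^\pi=\{F_1\subset E_{n-1},\ E_1\subset F_{n-1}\}$. At a point of $X^\pi$ with $F_1=kv$ and $F_{n-1}=\ker\phi$, and with $(F_1,F_{n-1})\neq(E_1,E_{n-1})$, the conormal space is spanned by $ve_1^*$ and $e_n\phi$. Hence, at a general point of $Z(x)$, the residue $\xi$ on $L_0/tL_0$ satisfies
\begin{equation}\label{eq:residue}
\mathrm{rk}\,\xi=2,\qquad\xi^2=0,\qquad\xi F_{n-1}\subset F_1.
\end{equation}
Taking $v=e_n$ shows that $\xi=E_{n1}$ occurs on $N^\pi$. By \eqref{eq:xi}, the corresponding lattice is $(1+ctE_{n1})L^\mu=(1+c^{-1}t^{-1}E_{1n})\Lambda$ for some $c\ne0$. So $W$ is non-empty.

Let $(X,F)$ be a general point of $W$. Write $X=v'\phi'$ with $\phi'v'=0$, and put $g=1+t^{-1}X$. Then
$$g^{-1}\nabla g=\nabla+(sX-Xs-X)-t^{-1}XsX.$$
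Stability of $g\Lambda$ gives $\phi'sv'=0$. For every $z\in k$, the residue can be written as
$$\xi=sX-Xs-X=(s-z)v'\cdot\phi'-v'\cdot\phi'(s-z+1).$$
It follows that $\xi^2=-(\phi's^2v')X$, so \eqref{eq:moments} holds. By \eqref{eq:residue}, $F_1$ is a line in $\mathrm{im}\,\xi=\langle v',sv'\rangle$, and $F_{n-1}=\xi^{-1}(F_1)$. If $F_1=k\cdot(s-z)v'$, the formula for $\xi$ gives $F_{n-1}=\ker\phi'(s-z+1)$. The remaining case $F_1=kv'$ is the limit as $z\to\infty$. In both cases $(X,F)\in\overline{W'}$.
\end{proof}

\subsection{}
Let $\calQ=\{([v],[\phi])\mid\phi v=0\}$ be the variety of partial flags $F_1\subset F_{n-1}$. By Proposition \ref{prop:param}, $W$ is the full preimage of a closed subvariety $W_\calQ\subset\calM\times\calQ$. In particular $W\to W_\calQ$ is smooth and surjective.

\begin{prop}\label{prop:branches}
There is a point of $W$ at which $W$ is \'etale locally the union of $n-3$ smooth branches, any two of which meet in codimension two. If $n\ge5$, then $Z(x)$ is neither unibranch nor Cohen--Macaulay at this point.
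\end{prop}

\begin{proof}
To a point of $\calQ$ we attach the polynomial, defined up to a scalar,
$$P(z)=\det(s-z)\cdot\phi(s-z)^{-1}v=\sum_iv_i\phi_i\prod_{j\ne i}(s_j-z).$$
The assignment $(v_i\phi_i)_i\mapsto P$ is a linear isomorphism from the vectors with sum zero onto the polynomials of degree at most $n-2$. Moreover $P(s_i)\ne0$ if and only if $v_i\phi_i\neq0$.

Let $\calQ^\circ\subset\calQ$ be the open set where $P$ has $n-2$ distinct roots, none of them an $s_i$. Let $\widetilde\calQ\to\calQ^\circ$ be the finite \'etale cover on which the roots are ordered as $z_1,\dots,z_{n-2}$. The map from $\calQ^\circ$ to the projective space of polynomials is a torsor under a torus over an open subset. Hence $(z_1,\dots,z_{n-2}):\widetilde\calQ\to\bbA^{n-2}$ is smooth, and its image consists of all tuples of distinct elements different from the $s_i$.

For $a\ne b$, let $W_{ab}\subset\calM\times\widetilde\calQ$ be the closed subvariety given by
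$$z_a-z_b=1,\qquad X\in k\cdot(s-z_a)^{-1}v\,\phi\,(s-z_b)^{-1}.$$
The matrices on the right have trace zero, since $P(z_a)=P(z_b)=0$. So $W_{ab}$ is a line bundle over a smooth hypersurface in $\widetilde\calQ$.

Consider \eqref{eq:param} over $\calQ^\circ$, with $v=(s-z)v'$ and $\phi=\phi'(s-z+1)$. Since all $v_i\phi_i$ are non-zero, $s-z$ and $s-z+1$ are invertible. As polynomials in $s$, the expressions $s-z$, $s-z+1$ and their product form a basis of the polynomials of degree at most $2$. So \eqref{eq:moments} is equivalent to
$$\phi v=0,\qquad P(z)=P(z-1)=0.$$
Thus the image of $W'$ in $\calM\times\calQ$ pulls back to the locus $X\ne0$ in $\bigcup W_{ab}$. Taking closures, the pullback of $W_\calQ$ is $\bigcup W_{ab}$.

Take a point with $X=0$ and $z_a=z_0-a$ for all $a$, where $z_0\in k$ is general. By the assumption on the characteristic, it lies on $W_{a,a+1}$ for $1\le a\le n-3$ and on no other $W_{ab}$. For $a\ne a'$ the vectors $(s-z_a)^{-1}v$ and $(s-z_{a'})^{-1}v$ are never proportional, because $z_a\ne z_{a'}$, the $s_i$ are distinct and the $v_i$ are non-zero. Hence $W_{a,a+1}\cap W_{a',a'+1}$ is given by
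$$X=0,\qquad z_a-z_{a+1}=z_{a'}-z_{a'+1}=1,$$
and has codimension two in each branch. This proves the first assertion. The second follows because the spectrum of a Cohen--Macaulay local ring is connected in codimension one \cite{Ha}.
\end{proof}

\subsection{}
For $n=4$ the polynomial $P$ is quadratic, and no crossing occurs. In this case we can compute the coordinate rings of $W_\calQ$.

\begin{prop}\label{prop:top}
If $n=4$, then $W$ is normal and Cohen--Macaulay.
\end{prop}

\begin{proof}
The variety $\calQ$ is covered by the affine charts $v_i=\phi_j=1$ with $i\ne j$. Proposition \ref{prop:param} is symmetric in the indices, so it suffices to treat the coordinate ring $R$ of the part of $W_\calQ$ where $v_1=\phi_4=1$.

Put $a_i=s_i-z$ and $b_i=s_i-z+1$. By \eqref{eq:moments}, the vector $(v_i'\phi_i')_i$ is proportional to a fixed vector $(\kappa_i)$ with non-zero entries. With $y=X_{14}$, a general point is therefore given by
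$$v_i\phi_i=\kappa_i\,r\,a_ib_i,\qquad X_{ij}=y\cdot\frac{a_1v_i}{a_i}\cdot\frac{b_4\phi_j}{b_j},$$
where $z,r,y,v_2,v_3$ are free parameters. Thus $R$ is the subring of $k(z)[y,r,v_2^{\pm1},v_3^{\pm1}]$ generated by the $v_i$, $\phi_i$ and $X_{ij}$.

Write $d^-=\max(0,-d)$. Let $\Gamma$ be the set of $\gamma=(l,m,d_2,d_3)\in\bbZ^4$ with $l\ge0$ and $m\ge d_2^-+d_3^-$. For $\gamma\in\Gamma$ define a divisor on the $z$-line by
$$\Delta_\gamma=2m[\infty]+\sum_{i=2,3}\Big(\min(l,d_i)[s_i]+\min(0,l+d_i)[s_i+1]\Big).$$
The five points are distinct by \eqref{eq:generic}. We claim that
\begin{equation}\label{eq:ring}
R=\bigoplus_{\gamma\in\Gamma}y^lr^mv_2^{d_2}v_3^{d_3}\,H^0(\bbP^1,\calO(\Delta_\gamma)).
\end{equation}

The right side is a ring, since $\Delta_{\gamma+\gamma'}\ge \Delta_\gamma+\Delta_{\gamma'}$. It contains the $v_i$ and $\phi_i$. Up to constants, the $X_{ij}$ are the products $yAB$ with
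$$A\in\{1,\ v_2a_1/a_2,\ v_3a_1/a_3,\ ra_1b_4\},\qquad B\in\{1,\ ra_2b_4/v_2,\ ra_3b_4/v_3,\ ra_1b_4\},$$
and inspection of their zeros and poles shows that it contains these too.

Conversely, $R$ contains the elements $ra_ib_i$, and hence $r$, $rz$ and $rz^2$. For $i=2,3$ it contains $yv_i/a_i$ and $y\phi_i/b_i$, which are non-zero multiples of $X_{i4}-yv_i$ and $X_{1i}-y\phi_i$. Put $(w_i,c_i)=(v_i,a_i)$ if $d_i\ge0$ and $(w_i,c_i)=(\phi_i,b_i)$ if $d_i<0$, and put $m'=m-d_2^--d_3^-$. The summand indexed by $\gamma$ equals
$$y^lr^{m'}w_2^{|d_2|}w_3^{|d_3|}\,H^0\Big(\bbP^1,\calO\big(2m'[\infty]+\textstyle\sum_i\min(l,|d_i|)[c_i=0]\big)\Big).$$
By partial fractions, the last space is spanned by the $z^e$ with $0\le e\le2m'$ and the $c_i^{-e}$ with $1\le e\le\min(l,|d_i|)$. The resulting elements are products of elements already found in $R$. This proves \eqref{eq:ring}.

Now pass to leading terms at $z=\infty$. The degrees of the non-zero elements of $H^0(\bbP^1,\calO(\Delta_\gamma))$ are exactly the integers $e$ with $2m-\deg \Delta_\gamma\le e\le2m$. They satisfy $e+2l\ge0$, so $e+2l$ defines an increasing filtration of $R$ indexed by the non-negative integers. Its associated graded ring is the semigroup ring of
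$$\{(\gamma,e)\in\Gamma\times\bbZ\mid 2m-\deg \Delta_\gamma\le e\le 2m\}.$$
The function $\deg \Delta_\gamma$ is concave and $d^-$ is convex, and both are homogeneous and piecewise linear. So this is the set of all lattice points of a rational polyhedral cone. Its semigroup ring is finitely generated and normal, and it is Cohen--Macaulay by \cite{Ho}.

This ring is the quotient of the Rees algebra of the filtration by a non-zero-divisor $\epsilon$ of degree one. Hence the Rees algebra is normal and Cohen--Macaulay. The same then holds for its localization $R[\epsilon^{\pm1}]$, and so for $R$.
\end{proof}

\subsection{}
We can now deduce the results stated in the introduction. Smoothness, normality, the Cohen--Macaulay property and the configuration of branches are all local in the smooth topology. By Theorem \ref{thm:model}, we may replace $\calC_\sigma$ with $\prod_jZ(x^{(j)})$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
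A product of varieties is smooth if and only if each factor is. Apply Proposition \ref{prop:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
(1) It suffices to treat one factor $Z(x)$. By Proposition \ref{prop:smooth}, it is smooth unless $n=4$ and $c(x)$ is $[1324]$ or $[2143]$. For $\pi=1324$ we may take $\mu=(1,1,0,0)$, and then the orbit $G(\calO)L^\mu$ is closed. So $Z(x)$ is covered by the charts of Proposition \ref{prop:chart}(2), and Lemma \ref{lem:four} applies. For $\pi=2143$ these charts cover the locus $L_0\ne\Lambda$. The remaining points lie in $W$, where Proposition \ref{prop:top} applies.

(2) Take the point of Proposition \ref{prop:branches} in one factor and smooth points in the others.

(3) Let $J$ consist of five consecutive indices, and suppose that $c(x_J)=[21354]$. Then $x_J$ lies in the alcove of \S\ref{sub:alcove} for $\GL_5$. By two applications of Proposition \ref{prop:levi}, an open subset of $Z(x)$ is smooth and surjective over $Z(x_J)$. By Proposition \ref{prop:branches}, $Z(x)$ is neither unibranch nor Cohen--Macaulay.

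It remains to count the alcoves for which there is no such $J$. The cyclic order of $n$ independent uniform points on a circle is a uniformly distributed cyclic word. Its restrictions to $\lfloor n/5\rfloor$ disjoint blocks of five consecutive indices are independent, and each equals $[21354]$ with probability $1/24$. So the proportion of these alcoves is at most $(23/24)^{\lfloor n/5\rfloor}$.
\end{proof}

\subsection{Example: A non-normal component for $\GL_5$}
Take $K=\bbQ_{101}$, and let $\sigma$ have highest weight $\lambda=(238,158,119,80,0)$. The coordinates of $\lambda+\eta=(242,161,121,81,0)$ are congruent to $40,60,20,81,0$ modulo $101$. Thus $\sigma$ is generic, with cyclic word $[42135]=[21354]$.

The polynomial $P$ is a cubic. Consider a point with $X=0$ at which its roots satisfy $z_1-z_2=z_2-z_3=1$. Put $\alpha_1=z_1-z_2-1$ and $\alpha_2=z_2-z_3-1$, and let $\beta_1,\beta_2$ be coordinates on the two independent lines of matrices which define $W_{12}$ and $W_{23}$. The two branches are $\alpha_1=\beta_2=0$ and $\alpha_2=\beta_1=0$. Up to power series variables, a versal ring of $\calC_\sigma$ at a corresponding Galois representation is therefore
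$$\overline{\bbF}_p[\![\alpha_1,\alpha_2,\beta_1,\beta_2]\!]\big/\big((\alpha_1,\beta_2)\cap(\alpha_2,\beta_1)\big),$$
the completed local ring of two planes meeting in a point.

\end{document}
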